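\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\thispagestyle{empty}

\begin{center}
{\Large\bf An Elementary Solution of Herrero's Approximation Problem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
N.~P.~Brown proved that a quasidiagonal operator $T$ is a norm limit
of operators generating finite dimensional $C^*$-algebras precisely
when $C^*(T)$ is exact. We give a short proof, for arbitrary
representations of exact $C^*$-algebras, in which an estimate on
matrices replaces the structure theory of such algebras.
\end{abstract}

\parskip2mm

\section{Introduction}

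Throughout, $H$ is a separable Hilbert space. An operator on $H$ is
{\em quasidiagonal} if it can be approximated in norm by orthogonal
direct sums of finite matrices. A subset of $B(H)$ is a {\em
quasidiagonal set} if there is a net of finite rank projections which
tends strongly to $1$ and whose commutators with each member of the
set tend to $0$ in norm. For a separable set the net can be taken to
be an increasing sequence [Br2, Prop.\ 3.6]. If $T$ is quasidiagonal,
then $C^*(T)$ is a quasidiagonal set.

Herrero's problem is to decide when the matrices in each approximating
direct sum can be taken of bounded size. In other words, one wants
$T_n \to T$ with $\dim C^*(T_n) < \infty$. Szarek [Sz] showed that
this is not always possible, and Voiculescu [Vo] found that $C^*(T)$
has to be exact.

As in [BO], we take exactness in the form of nuclear embeddability: $A
\subset B(L)$ is {\em exact} if the inclusion is a point-norm limit of
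completely positive contractive factorizations through finite
dimensional $C^*$-algebras. (For Kirchberg's equivalence with the
tensor product definition, see [BO, Thm.\ 3.9.1].) This property does
not depend on the faithful representation, and it passes to
subalgebras and unitizations. When $1_L \in A$, it says that any
finite subset of $A$ is approximately fixed by a composition of unital
completely positive (u.c.p.) maps $B(L) \to M_d \to B(L)$; see [BO,
Ch.\ 2]. Voiculescu's argument is then brief. Given $T_n$ as above,
extend the identity of $C^*(T_n,1)$ to a u.c.p.\ map $E_n : B(H) \to
C^*(T_n,1)$. Then $E_n(a) \to a$ for every $*$-polynomial $a$ in $T$,
so $C^*(T)$ is exact. Brown established the converse.

\begin{theorem}[{[Br1]}]
For a quasidiagonal operator $T \in B(H)$, the algebra $C^*(T)$ is
exact if and only if there are $T_n \in B(H)$ with $\|T - T_n\| \to 0$
and $\dim C^*(T_n) < \infty$ for all $n$.
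\end{theorem}

The remaining implication is the case $A = C^*(T)$ of his main result.

\begin{theorem}[{[Br1]}]
Let $\psi : A \to B(H)$ be any $*$-homomorphism from an exact
$C^*$-algebra. The following are equivalent.
\begin{enumerate}
\item[(i)] $\psi(A)$ is a quasidiagonal set.
\item[(ii)] For every finite ${\cal F} \subset A$ and $\epsilon > 0$
there is a finite dimensional $C^*$-algebra $C \subset B(H)$ with
$\dist(\psi(a), C) < \epsilon$ for all $a \in {\cal F}$.
\end{enumerate}
\end{theorem}

The case $\psi(A) \cap {\cal K}(H) = 0$ is due to Dadarlat [Da, Thm.\
6], and the proof in [Br1] (see also [BO, Ch.\ 16]) is a reduction to
that case. The reduction uses Kirchberg's theorems that quotients of
exact algebras are exact and that the quotient maps are locally
liftable [Ki1], [Ki2]. The standard proofs of these rest on Connes'
theorem on injective von Neumann algebras (cf.\ [BO, Ch.\ 9]). The
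reduction also uses the Effros--Haagerup lifting theorem, a refinement
of Voiculescu's Weyl--von Neumann theorem, and the theorem that
extensions of AF algebras are AF.

The proof below uses neither these results nor Dadarlat's. We need
only the theorems of Hahn--Banach, Stinespring and Arveson, and the
matrix form of Glimm's lemma (cf.\ [Dav, Lemma II.5.2], [BO, Sect.\
1.7]):

\begin{quote}
{\em Let $1_H \in B \subset B(H)$ be a separable $C^*$-algebra, let
$\gamma : B \to M_d$ be a u.c.p.\ map vanishing on $B \cap {\cal
K}(H)$, and let $E \subset H$ be a finite dimensional subspace. Then
$\gamma$ is a point-norm limit of maps $b \mapsto V^*bV$, where $V :
{\mathbb C}^d \to E^{\perp}$ is an isometry.}
\end{quote}

Exactness provides approximate factorizations through matrix algebras.
To apply Glimm's lemma we need one whose first map vanishes on the
compact operators. The new step is to obtain it by a pigeonhole
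argument, which shows that in a long chain of u.c.p.\ maps between
matrix algebras some link can almost be reversed. It follows that a
corner of finite codimension and the infinite repeat of one finite
block are approximately compressions of each other. They are then
nearly unitarily equivalent.

\section{Proofs of Main Results}

We work with $r$-tuples $x = (x^{(1)}, \ldots, x^{(r)})$ of operators
and put $\|x\| = \max_i \|x^{(i)}\|$. Maps, compressions and direct
sums are applied to each entry.

The first lemma concerns matrices only. The maps $R_j$ in its proof
are the recovery maps of Accardi--Cecchini [AC] and Petz [Pe].
Inequality (\ref{drop}) is a form of the recovery bound of Gao, Li,
Marvian and Rouz\'e [GLMR], which improves one of Cree and Sorce [CS].
Summing it along a chain is a finite analogue of martingale
convergence (compare [HT]).

\begin{lemma}\label{chain}
Let $D_0, \ldots, D_N$ be full matrix algebras and $\phi_j : D_{j-1}
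\to D_j$ be u.c.p.\ maps. Let $z_0$ be an $r$-tuple of self-adjoint
contractions in $D_0$, and put $z_j = \phi_j(z_{j-1})$. Then $z_N$ is
at distance at most $\sqrt{r/N}$ from the convex hull of
$$\Omega = \{ \phi_N \cdots \phi_j R(z_j) \ : \ 1 \leq j \leq N, \ \
R : D_j \to D_{j-1} \mbox{ u.c.p.} \}.$$
\end{lemma}

{\noindent\it Proof.} Replacing each $\phi_j$ by $(1-s)\phi_j + s\,
{\rm tr}(\cdot)1$, with ${\rm tr}$ the normalized trace, moves $z_N$
and each point of $\Omega$ by at most $2(N+1)s$. So we may assume
that the $\phi_j$ are faithful.

A real functional of norm one on the self-adjoint tuples in $D_N$ has
the form $f(a) = \sum_i \Tr(h^{(i)} a^{(i)})$, where $h$ is
self-adjoint and $\rho_N = \sum_i |h^{(i)}|$ has trace one. By
Hahn--Banach, it is enough to find for each such $f$ some $w \in
\Omega$ with $f(z_N - w) \leq \sqrt{r/N}$. Since $\Omega$ is bounded,
a dense set of $f$ suffices, and we take $\rho_N$ invertible.

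Let $\phi_j^*$ be the adjoint of $\phi_j$ with respect to $\Tr$, which
is completely positive, and put $\rho_{j-1} = \phi_j^*(\rho_j)$. Each
$\rho_j$ is positive of trace one, and is invertible by faithfulness.
Give the self-adjoint part of $D_j$ the inner product
$$\langle a, b \rangle_j = \Tr(\rho_j^{1/2} a \rho_j^{1/2} b).$$
Its norm satisfies $|a|_j^2 \leq \Tr(\rho_j a^2) \leq \|a\|^2$ by
Cauchy--Schwarz. For tuples we sum the inner products of the entries.
The adjoint of $\phi_j$ for these inner products is
$$R_j(b) = \rho_{j-1}^{-1/2} \, \phi_j^*(\rho_j^{1/2} b \rho_j^{1/2})
\, \rho_{j-1}^{-1/2},$$
which is again u.c.p. Thus $S_j = R_j\phi_j$ is a positive Hilbert
space operator. Its eigenvalues are at most $1$, because a u.c.p.\
map is contractive for the operator norm. Hence $\phi_j$ is a Hilbert
space contraction and $(1-S_j)^2 \leq 1 - S_j$. Evaluating the last
inequality at $z_{j-1}$ gives
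\begin{equation}\label{drop}
|z_{j-1} - R_j(z_j)|_{j-1}^2 \leq |z_{j-1}|_{j-1}^2 - |z_j|_j^2.
\end{equation}
The right hand sides add up to at most $|z_0|_0^2 \leq r$, so one of
them is at most $r/N$. For that $j$, the point $w = \phi_N \cdots
\phi_j R_j(z_j)$ of $\Omega$ satisfies $|z_N - w|_N \leq \sqrt{r/N}$.

Finally, $f = \langle c, \cdot \rangle_N$ for $c = \rho_N^{-1/2} h
\rho_N^{-1/2}$. From $\pm h^{(i)} \leq \rho_N$ we get $\|c\| \leq 1$,
so $|c|_N^2 = f(c) \leq 1$. Therefore $f(z_N - w) \leq \sqrt{r/N}$.
$\Box$

Next we make a factorization vanish on an ideal. The idea of
stringing the factorizations of an exact algebra into a chain goes
back to Kirchberg [Ki2]. The one-way approximation theorem of Ozawa
and Sato [Sat, Thm.\ 5.1] is related in spirit, since it also supplies
maps in a missing direction.

\begin{lemma}\label{ideal}
Let $1_L \in A \subset B(L)$ be exact, $J$ a proper closed two-sided
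ideal of $A$, $x$ a tuple in $A$ and $\delta > 0$. Then there are
u.c.p.\ maps $\gamma : A \to M_d$ and $\beta : M_d \to B(L)$ and a
tuple $k$ in $J$ such that
$$\gamma(J) = 0 \quad \mbox{and} \quad \| \beta\gamma(x) - x - k \| <
\delta.$$
\end{lemma}

{\noindent\it Proof.} By linearity we may take $x$ to be an $r$-tuple
of self-adjoint contractions. Choose $N$ and $\eta > 0$ with
$\sqrt{r/N} + 2(N+1)\eta < \delta$. For a matrix algebra $D$ let
$$W(D) = \{ \gamma(x) \ : \ \gamma : A \to D \mbox{ u.c.p.}, \
\gamma(J) = 0 \}.$$
These sets are compact and convex, and a u.c.p.\ map $D \to D'$
carries $W(D)$ into $W(D')$.

Take a state $\omega$ of $B(L)$ vanishing on $J$ and an approximate
unit $(e_\lambda)$ of $J$. Define u.c.p.\ maps on $B(L)$ by
$$\theta_\lambda(a) = (1-e_\lambda)^{1/2} a (1-e_\lambda)^{1/2} +
\omega(a) e_\lambda.$$
Then $\theta_\lambda(a) - a \in J$ for $a \in A$, and
$\theta_\lambda(a) \to 0$ for $a \in J$. Given $D$ and a tuple $y \in
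x + J^r$, there is a $\lambda$ such that
\begin{equation}\label{far}
\dist(\chi\theta_\lambda(y), W(D)) < \eta \quad \mbox{for every
u.c.p.\ } \chi : B(L) \to D.
\end{equation}
Otherwise choose an offending $\chi_\lambda$ for each $\lambda$. A
point-norm cluster point $\gamma$ of the net
$\chi_\lambda\theta_\lambda|_A$ is u.c.p.\ and vanishes on $J$, so
$\gamma(y) = \gamma(x) \in W(D)$, a contradiction.

Start with $x_0 = x$. Given $x_j \in x + J^r$, use exactness to
choose a matrix algebra $D_j$ and u.c.p.\ maps $\alpha_j : B(L) \to
D_j$, $\beta_j : D_j \to B(L)$ with $\|\beta_j\alpha_j(x_j) - x_j\|
\leq \eta$. Then choose $\lambda_j$ so that (\ref{far}) holds for $D_j$
and $x_j$, and put $x_{j+1} = \theta_{\lambda_j}(x_j)$. We apply
Lemma \ref{chain} to
$$z_0 = \alpha_0(x), \qquad \phi_{j+1} = \alpha_{j+1}
\theta_{\lambda_j} \beta_j \quad (0 \leq j < N).$$
Since $\|z_{j+1} - \alpha_{j+1}(x_{j+1})\| \leq \|\beta_j(z_j) - x_j\|
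\leq \|z_j - \alpha_j(x_j)\| + \eta$, induction gives
$$\|z_j - \alpha_j(x_j)\| \leq j\eta, \qquad \|\beta_j(z_j) - x_j\|
\leq (j+1)\eta.$$

If $R : D_j \to D_{j-1}$ is u.c.p., then $R(z_j)$ is within $j\eta$ of
$R\alpha_j\theta_{\lambda_{j-1}}(x_{j-1})$, which by (\ref{far}) is
within $\eta$ of $W(D_{j-1})$. So every point of $\Omega$, and hence
of its convex hull, is within $(N+1)\eta$ of $W(D_N)$. Lemma
\ref{chain} now yields a u.c.p.\ map $\gamma : A \to D_N$ with
$\gamma(J) = 0$ and $\|\gamma(x) - z_N\| \leq \sqrt{r/N} + (N+1)\eta$.
Take $\beta = \beta_N$ and $k = x_N - x$. $\Box$

For tuples $a$ and $b$, possibly on different Hilbert spaces, write $a
\prec_\delta b$ if $\|a - V^*bV\| \leq \delta$ for some isometry $V$.
Write $a \sim_\delta b$ if $V$ can be taken unitary, and $a \cong b$
for $a \sim_0 b$. Put $b^\infty = b \oplus b \oplus \cdots$. Errors
add when these relations are composed, and do not increase when both
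sides are repeated infinitely often.

The last lemma is the Eilenberg swindle, in the form of
Pe{\l}czy\'nski's decomposition method. Swindles of this kind are also
used in [Da] and in [Br1, Lemma 2.1], where the idea is attributed to
Salinas.

\begin{lemma}\label{swindle}
Let $0 < \delta \leq 1/2$. Let $a$ and $b$ be tuples of contractions
such that every entry and its adjoint is bounded below by $1 -
\delta$. If $a \prec_\delta b^\infty$ and $b^\infty \prec_\delta a$,
then $a \sim_{12\sqrt{\delta}} b^\infty$.
\end{lemma}

{\noindent\it Proof.} Let $V$ be an isometry with $\|a - V^*b^\infty
V\| \leq \delta$. If $s$ is an entry of $b^\infty$ or the adjoint of
one, and $\xi$ is a unit vector, then
$$\|(1 - VV^*)sV\xi\|^2 \leq 1 - \|V^*sV\xi\|^2 \leq 1 - (1-2\delta)^2
\leq 4\delta.$$
Deleting the two off-diagonal corners of $b^\infty$ relative to $VV^*$
therefore changes it by at most $2\sqrt{\delta}$. Writing $\sim$ for
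$\sim_{3\sqrt{\delta}}$, we get $b^\infty \sim a \oplus c$ for some
tuple $c$. In the same way $a \sim b^\infty \oplus c'$ for some $c'$.
Hence
\begin{align*}
a &\sim b^\infty \oplus c' \cong b^\infty \oplus b^\infty \oplus c'
\sim b^\infty \oplus a, \\
b^\infty &\sim (a \oplus c)^\infty \cong (a \oplus c)^\infty \oplus a
\sim b^\infty \oplus a.
\end{align*}
The four errors add up to $12\sqrt{\delta}$. $\Box$

{\noindent\bf Proof of Theorem 1.2.} (ii) $\Rightarrow$ (i). Let $C$
be as in (ii) and let $E \subset H$ be finite dimensional. The
projection $P$ onto the span of $E$ and $CE$ has finite rank, fixes
$E$ and commutes with $C$. So $\|[P, \psi(a)]\| < 2\epsilon$ for $a
\in {\cal F}$.

(i) $\Rightarrow$ (ii). We may suppose $\dim H = \infty$. Passing to
the unitization of $C^*({\cal F})$, we may also suppose that $1_L \in
A \subset B(L)$ is separable and that $\psi$ is unital. Unitaries
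span $A$, so it is enough to approximate $v = \psi(u)$ for a tuple $u$
of unitaries in $A$. Fix $0 < \delta \leq 1/4$ and finite rank
projections $P_n \uparrow 1$ with $\|[P_n, v]\| \to 0$.

Apply Lemma \ref{ideal} to $u$ and $J = \psi^{-1}({\cal K}(H))$, and
put $w = \gamma(u)$. By Arveson's theorem, $\psi$ extends to a
u.c.p.\ map $\Psi : B(L) \to B(H)$. Then $\|\Psi\beta(w) - v -
\psi(k)\| < \delta$, and $\psi(k)$ is compact. So we can fix $m$ such
that
$$\|P_m^\perp (\Psi\beta(w) - v) P_m^\perp\| \leq \delta \quad
\mbox{and} \quad \|[P_n, v]\| \leq \delta \ \mbox{ for all } n \geq
m.$$
Let $t$ be the compression of $v$ to $P_m^\perp H$. Every unital
representation of $M_d$ is a multiple of the identity representation.
Hence Stinespring's theorem, applied to the compression of $\Psi\beta$
to $P_m^\perp H$, gives
\begin{equation}\label{up}
t \prec_\delta w^\infty.
\end{equation}

Since $\gamma(J) = 0$, the map $\gamma$ induces a u.c.p.\ map on
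$\psi(A)$ vanishing on $\psi(A) \cap {\cal K}(H)$. Use Glimm's lemma
to choose successively isometries $V_1, V_2, \ldots : {\mathbb C}^d
\to P_m^\perp H$ with $\|V_i^* v V_i - w\| < \delta$. We take the range
of each to be orthogonal to the earlier ranges and to their images
under the entries of $v$ and $v^*$. Then $V = (V_1, V_2, \ldots)$ is
an isometry with $V^*tV = \bigoplus_i V_i^* v V_i$, so
\begin{equation}\label{down}
w^\infty \prec_\delta t.
\end{equation}

As $n \to \infty$, the operator $(P_n - P_m)V_1$ tends to $V_1$ in
norm, and so does the partial isometry in its polar decomposition,
which is eventually an isometry. We can therefore fix $n > m$ such
that the compression $z$ of $v$ to $H_0 = (P_n - P_m)H$ satisfies $w
\prec_\delta z$. Clearly $z \prec_0 t$. Together with (\ref{up}) and
(\ref{down}) this gives
$$t \prec_\delta w^\infty \prec_\delta z^\infty \qquad \mbox{and}
\qquad z^\infty \prec_0 t^\infty \prec_\delta w^\infty \prec_\delta
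t.$$

The tuples $t$ and $z$ are compressions of unitaries by projections
commuting with them to within $2\delta$. So their entries, and the
adjoints of their entries, are bounded below by $1 - 2\delta$. By
Lemma \ref{swindle} there is a unitary $U : P_m^\perp H \to
\bigoplus_{\mathbb N} H_0$ with $\|t - U^* z^\infty U\| \leq
12\sqrt{2\delta}$. Since $\|v - (P_m v P_m \oplus t)\| \leq \delta$,
every entry of $v$ lies within $\delta + 12\sqrt{2\delta}$ of the
finite dimensional algebra
$$C = B(P_m H) \oplus \{ U^* b^\infty U \ : \ b \in B(H_0) \}.$$
As $\delta$ can be arbitrarily small, (ii) follows. $\Box$

Because the kernel of $\psi$ lies in $J$, we never needed to know that
$\psi(A)$ is exact. That fact, which is the starting point in [Br1],
now comes as a by-product.

\begin{corollary}[Kirchberg]
Every quotient of an exact $C^*$-algebra is exact.
\end{corollary}

{\noindent\bf Proof.} After adjoining a unit, we may suppose that $J$
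is a proper ideal of an exact algebra $A$ with $1_L \in A \subset
B(L)$. Let $\psi$ be a unital representation of $A$ with kernel $J$,
on any Hilbert space, and let $\Psi$ be a u.c.p.\ extension of $\psi$
to $B(L)$. The map $\gamma$ of Lemma \ref{ideal} factors through
$A/J$, and $\|\Psi\beta\gamma(x) - \psi(x)\| < \delta$. $\Box$

\end{document}
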